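# Flat embeddings of graphs, one vertex at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Robertson, Seymour and Thomas that a graph has a flat embedding in 3-space if and only if it has a linkless one, and if and only if it has no minor in the Petersen family. There are three steps.

(i) Every 3-connected graph has a basis of nonseparating induced circuits which, in any flat embedding, bound an essentially unique system of disjoint disks. The complement of these disks is a ball.

(ii) The flat ways of adding a vertex inside this ball are described by subtrees of a tree.

(iii) Existence and uniqueness of flat embeddings then follow from a single induction.

## 1. Introduction

We work in the piecewise-linear category. Graphs are finite, and an embedded graph is identified with its image in $S^3$. An embedding is *linkless* if any two disjoint circuits have even linking number. A *panel* for a circuit $C$ is a disk with boundary $C$ whose interior misses the graph. An embedding is *flat* if each circuit has a panel. Two embeddings are *equivalent* if they differ by a homeomorphism of $S^3$, possibly reversing orientation. A graph is *rigid* if all its flat embeddings are equivalent.

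A *$Y\Delta$-exchange* replaces a vertex of degree three by a triangle on its three neighbors, and a *$\Delta Y$-exchange* is the reverse. The *Petersen family* is the closure of $\{K_6\}$ under these operations. It has seven members, among them $K_{3,3,1}$. Sachs [13] proved the following; for $K_6$ it was also found by Conway and Gordon [3].

**(1.1)** *A graph with a minor in the Petersen family has no linkless embedding.*

Sachs conjectured the converse. Robertson, Seymour and Thomas announced it in [7], in the following stronger form.

**(1.2)** *These three properties of a graph are equivalent:*

(i) *it has a flat embedding;*

(ii) *it has a linkless embedding;*

(iii) *none of its minors belongs to the Petersen family.*

Flat embeddings are linkless, so by (1.1) the task is to deduce (i) from (iii). The original proof fills three papers, about a hundred pages, and we know of no other. The first paper [9] connects Kuratowski subgraphs by chains, the second [10] is a structural analysis of graphs with no Petersen family minor, and the third [11] supplies the topology. Homological counterparts of the chain theorem appear in [4].

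Our proof of (1.2) needs neither the chains nor the structural analysis. The same induction gives the uniqueness theorem of [7].

**(1.3)** *Every 4-connected graph is rigid.*

Several ideas come from [7, 11]: reducing along small separations and by $Y\Delta$-exchanges, aligning embeddings of minors by means of uniqueness, and certifying flatness by deleting and contracting one edge. We prove what we need of them. Describing an embedded simply connected complex by data at its vertices is in the spirit of Carmesin [2]. The new step is in Sections 4 and 5, where we delete a whole vertex and locate it again relative to a canonical system of panels.

Besides (1.1) and standard piecewise-linear topology [12], we quote three results: the Scharlemann–Thompson theorem (3.1), Mac Lane's planarity criterion (4.1), and the tripod theorem (6.2).

## 2. Panels

The *exterior* of a polyhedron in $S^3$ is the closure of the complement of a regular neighborhood. Let $E$ be the exterior of an embedded graph $G$. The meridians of the edges cut $\partial E$ into punctured spheres $F_v$, one for each vertex $v$. A panel for $C$ amounts to a proper disk in $E$ whose boundary crosses the meridian of each edge of $C$ once and misses the other meridians.

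We move panels by isotopies of $E$ that preserve the meridians. These extend to isotopies of $S^3$ fixing $G$. Panels are called *disjoint* if their interiors are. Two circuits are *compatible* if their intersection is null or a path, possibly a single vertex.

The first lemma is due to Böhme [1]. We need it in a relative form.

**(2.1)** *Let $\Delta_1,\dots,\Delta_n$ be disjoint panels for circuits $C_1,\dots,C_n$, and let $C$ be compatible with each $C_i$. If $C$ has a panel, then it has one disjoint from all the $\Delta_i$. In particular, pairwise compatible circuits in a flat embedding have disjoint panels.*

*Proof.* Choose a panel $\Delta$ for $C$ meeting the given panels transversely in as few curves as possible. Suppose it meets $\Delta_i$.

If some curve of $\Delta\cap\Delta_i$ is closed, take one innermost on $\Delta_i$, and let $\delta\subseteq\Delta_i$ and $\delta'\subseteq\Delta$ be the disks it bounds. Otherwise each curve is an arc whose ends lie over the path $C\cap C_i$. Such an arc cuts off disks $\delta\subseteq\Delta_i$ and $\delta'\subseteq\Delta$ whose boundaries run along that path, and we choose it with $\delta$ minimal.

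In either case, replacing $\delta'$ by a parallel copy of $\delta$ gives a panel for $C$ with fewer curves of intersection. ∎

A circuit $C$ of a simple graph $G$ is *peripheral* if it has no chord, $G-V(C)$ is connected, and each vertex of $C$ has a neighbor outside $C$. The last condition follows from the first when $G$ is 3-connected.

**(2.2)** *Any two systems of disjoint panels for the same distinct peripheral circuits are isotopic.*

*Proof.* By induction we may assume that the systems agree except for the panels $\Delta,\Delta'$ of one circuit $C$. Make these transverse, and choose disks $\delta\subseteq\Delta$ and $\delta'\subseteq\Delta'$ as follows.

- If $\Delta\cap\Delta'$ contains a closed curve, use one innermost on $\Delta$.
- If it consists of arcs, they cut off at least two outermost disks from $\Delta$. Let $\delta$ be one that crosses at most half the meridians of $C$. Let $\delta'$ be the disk cut from $\Delta'$ by the same arc and crossing the same meridians.
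- If the panels are disjoint, take the whole panels.

Then $\delta\cup\delta'$ closes up to a sphere meeting $G$ in a set $Q$ that is empty, or a path omitting a vertex of $C$, or $C$ itself. Since $C$ is peripheral, the space $G-Q$ is connected. So the sphere bounds a ball whose interior misses $G$. This interior also misses the other panels and the rest of $\Delta'$, since these run along edges outside $Q$. Pushing $\delta'$ across the ball reduces the intersection or, in the last case, carries $\Delta'$ to $\Delta$. ∎

Next let $A$ be a connected set of vertices, with neighbor set $N$. Let $K$ be a subgraph of $G-A$ consisting of $N$ and some paths that join distinct vertices of $N$ and are otherwise disjoint from $N$ and from each other. Form a tree $T$ from a spanning tree of $G[A]$ and one edge from $A$ to each vertex of $N$. Each of the paths makes a circuit with $T$, and so does each edge outside $T$ with an end in $A$. We call these the *fundamental circuits* of $(A,K)$. They are pairwise compatible.

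**(2.3)** *If the fundamental circuits of $(A,K)$ have panels, then there is a ball whose boundary meets $G$ in $K$, and whose interior meets $G$ in $A$ and the open edges incident with $A$.*

*Proof.* Make the panels disjoint by (2.1). Their union with $T$ collapses to $T$. Each edge of $K$ lies in exactly one panel, and the link of the union at each vertex of $K$ is a tree. Thicken the union, with thickness tapering to zero along $K$. The result is a compact contractible 3-manifold in $S^3$, and so a ball. ∎

We perform a $Y\Delta$-exchange on an embedded graph by taking the new triangle to bound a thin disk that contains the three old edges.

**(2.4)** (i) *If a chord divides $C$ into two circuits that have panels, then $C$ has a panel.*

(ii) *Deletions, contractions and $Y\Delta$-exchanges take flat embeddings to flat embeddings.*

*Proof.* For (i), make the two panels disjoint and push their union off the chord.

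In (ii), deletion is clear. Contraction keeps the exterior and forgets one meridian, and each circuit of the new graph comes from a circuit of the old one.

Consider an exchange at a vertex $q$. A panel for a circuit using no new edge misses the thin disk once that disk is shrunk sufficiently. A circuit using one new edge corresponds to an old circuit through $q$; take a panel for the latter. Up to isotopy, only one arc joins two given boundary curves of the thrice-punctured sphere $F_q$. So after twisting about the edges at $q$, we may assume that this panel meets the thin disk in just the sector between its two edges at $q$. Remove that sector. Finally, the new triangle bounds the thin disk, and (i) handles circuits using two new edges. ∎

**(2.5)** *Suppose a sphere $\Sigma$ meets an embedded simple graph $G$ in a complete subgraph $K$ with at most four vertices. If the parts $G_1,G_2$ of $G$ in the two closed balls bounded by $\Sigma$ are flat, then $G$ is flat.*

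*Proof.* By (2.4)(i) it suffices to find a panel for each chordless circuit $C$. Such a circuit lies in one part, say $G_1$.

If $K$ has at most two vertices, an isotopy fixing $G_1$ shrinks the other ball towards $K$ and off a given panel for $C$. Otherwise $\Sigma$ is a union of disjoint panels for triangles of $K$. Either $C$ is one of these triangles or it is compatible with them all. In the latter case (2.1), applied in $G_1$, gives a panel whose interior misses $\Sigma$, and hence misses $G_2$. ∎

In particular, we can glue on a triangle at a vertex or along an edge. So adding loops and parallel edges preserves the existence of a flat embedding.

## 3. The fundamental group

Call an embedded graph *free* if its complement has free fundamental group. The next result is due to Scharlemann and Thompson [14].

**(3.1)** *If an embedded graph is abstractly planar and all its subgraphs are free, then it lies in a sphere.*

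**(3.2)** *Every subgraph of a flat embedded graph is free.*

*Proof.* Take disjoint panels for the fundamental circuits of a maximal forest of the subgraph. Together with the subgraph they collapse to the forest. So cutting the exterior along these disks leaves a simply connected manifold, and the group is free. ∎

The proof of the next lemma uses Tutte's method of enlarging a bridge [16].

**(3.3)** *An embedding of a simple 3-connected graph is flat if every peripheral circuit has a panel.*

*Proof.* Suppose not. Choose a circuit $C$ with no panel and a component $B$ of $G-V(C)$, null if there is none, with $B$ as large as possible and then $C$ as short as possible. By (2.4)(i), $C$ has no chord. It is not peripheral, so $G-V(C)$ has at least two components. The neighbors of each component divide $C$ into at least three paths, its *segments*.

Some component $A\ne B$ has no segment containing all the neighbors of $B$. For otherwise each $A\neq B$ has all its neighbors in one segment of $B$. Such a segment has an internal vertex, and its two ends separate $G$.

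Each fundamental circuit of $(A,C)$ meets $C$ within a segment of $A$. It therefore misses $B$ and some neighbor of $B$, and so has a panel by the choice of $B$. By (2.3), $C$ lies on a sphere that is otherwise disjoint from $G$, a contradiction. ∎

We deduce the case of the deletion–contraction criterion of [7] that we need.

**(3.4)** *Let $\phi$ be an embedding of a simple 3-connected graph $G$, and let $e$ be an edge. If the induced embeddings $\phi\backslash e$ and $\phi/e$ are flat, then so is $\phi$.*

*Proof.* A subgraph either omits $e$ or has the same exterior as its contraction by $e$. So all subgraphs are free, by (3.2).

Let $C$ be peripheral, and contract a spanning tree of $G-V(C)$. The result is a wheel with loops and parallel spokes, and all its subgraphs are free. By (3.1) it lies in a sphere, so $C$ has a panel in it. This panel misses the contracted vertex, and so is a panel in $\phi$. Now apply (3.3). ∎

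A star in a ball, with its leaves on the boundary, is *straight* if some homeomorphism onto a convex ball makes its edges straight. By the Alexander trick, straight stars with the same leaves are isotopic relative to the boundary. The following is close to a special case of a theorem of Wu [17].

**(3.5)** *Let $T$ be a tree in a flat embedded graph, and let $X$ be a polyhedron that collapses to $T$. Let $\sigma$ be a set of edges from a vertex outside $X$ to $T$, meeting $X$ only in their ends. Then $\sigma$ is a straight star in the exterior of $X$.*

*Proof.* The collapse shrinks a regular neighborhood of $X$ to one of $T$ without disturbing $\sigma$, so we may assume $X=T$. The graph $(T\cup\sigma)/T$ has two vertices and is flat. It lies in a sphere by (3.1) and (3.2), and so $\sigma$ is straight. ∎

## 4. Frames

A *frame* of a connected graph $H$ is a list of $|E(H)|-|V(H)|+1$ pairwise compatible circuits, each having an edge that lies in no earlier one. A frame is a basis of the cycle space over $\mathbb Z_2$. Deleting one such edge from each circuit leaves a spanning tree. If disjoint panels are attached to the circuits, the resulting complex collapses to that tree.

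We shall apply Mac Lane's criterion [5] to frames.

**(4.1)** *If the cycle space of a graph has a basis that uses each edge at most twice, then the graph is planar.*

The next proof refines Thomassen's proof [15] of Tutte's theorem that the peripheral circuits of a 3-connected graph generate its cycle space.

**(4.2)** *Let $y$ be a vertex of a simple 3-connected graph $H$. Then $H$ has a frame of peripheral circuits, such that those avoiding $y$ form a frame of $H-y$.*

*Proof.* For $K_4$, take three triangles including the one that avoids $y$. Let $H$ have at least five vertices.

First we find an edge of $H-y$ whose ends lie in no 3-vertex cutset of $H$. Suppose there is none. The 2-connected graph $H-y$ has an edge whose ends do not separate it. So $H$ has a cutset $\{u,v,z\}$ that avoids $y$, with $u,v$ adjacent. Choose such a cutset, and a component $A$ of its complement with $y\notin A$, so that $A$ is smallest.

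Let $z'\in A$ be a neighbor of $z$, and let $\{z,z',t\}$ be a cutset. Some component $A'$ of its complement contains neither $u$ nor $v$. Since $A'$ contains a neighbor of $z'$, we have $A'\subseteq A-z'$. Since $t$ has a neighbor in $A'$, we have $t\ne y$. This contradicts the choice of $A$.

So we can contract an edge $uv$ of $H-y$ to a vertex $p$, discard parallel edges, and obtain a 3-connected graph $H'$. Take a frame of $H'$ by induction, and lift its circuits to $H$. Those avoiding $p$ are unchanged. If one contains the path $apb$, there are two cases.

- If one of $u,v$ is adjacent to both $a$ and $b$, replace $p$ by such a vertex, chosen so that the other has a neighbor outside $\{a,b,u,v\}$. This is possible because $u$, $v$ and $p$ have degree at least three. Let the choice depend only on $\{a,b\}$.
- Otherwise replace $p$ by the edge $uv$.

The lifts are peripheral. So is each triangle $uvz$, because $H'-\{p,z\}$ is connected. The lifts and these triangles will be the frame. Their number is right for $H$, and the number avoiding $y$ is right for $H-y$.

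A triangle is compatible with every other chordless circuit. Two lifts, being chordless, intersect in the subgraph induced by their common vertices. Let $P$ be the intersection of the original circuits. If $p\notin P$, or $P=\{p\}$, or $p$ is internal to $P$, the lifts are clearly compatible. If $P$ ends with the edge $ap$, then a common vertex in $\{u,v\}$ either is adjacent to $a$, or is reached from $a$ through the other of $u,v$ in both lifts. So again they are compatible.

Keep the lifts in their old order. Insert each triangle $uvz$ after the lift of the first circuit containing $pz$. That lift uses only one of $uz,vz$, so the other edge is new. Each lift also still has a new edge. ∎

## 5. Adding a vertex

Let $w$ be a vertex of a simple 4-connected graph $G$, with neighbor set $Z=\{1,\dots,d\}$, and put $H=G-w$. For $S\subseteq Z$ with $|S|\ge2$, let $H_S$ consist of $H$, $w$ and the edges from $w$ to $S$. This section is devoted to the following.

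**(5.1)** *Suppose that*

(a) *$H$ is nonplanar, the vertices $1$ and $2$ are nonadjacent, and if $d=4$ then $H-Z$ is connected;*

(b) *every proper minor of $G$ has a flat embedding;*

(c) *$H$ is rigid, and so is $H_S$ whenever $S\neq Z$ and $S$ is not a pair of adjacent vertices.*

*Then $G$ has a flat embedding and is rigid.*

Fix a flat embedding of $H$, with exterior $E$. Take a frame $\mathcal D$ as in (4.2) with $y=d$, and disjoint panels $\Delta_D$ for $D\in\mathcal D$. Let $X$ be the union of $H$ and these panels. Its exterior $U$ is a ball, obtained by cutting $E$ along the panels.

The panels divide each $F_v$ into regions, the *corners* at $v$. A *position* $c$ on $S$ chooses a corner $c(s)$ at each $s\in S$. Up to isotopy it determines a star $\sigma(c)$ with center $w$, straight in $U$ and reaching each $s$ through $c(s)$. We call $c$ *flat* if $H\cup\sigma(c)$ is flat. Restrictions of flat positions are flat. If $S\subseteq V(D)$, each side of $\Delta_D$ determines a position on $S$.

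**(5.2)** (i) *A flat embedding of a graph containing $H$ is equivalent to one that extends the fixed embedding and has every $\Delta_D$ as a panel. In particular, each flat embedding of $H_S$ is equivalent to some $H\cup\sigma(c)$.*

(ii) *If $S\subseteq V(D)$ for some $D\in\mathcal D$, and $c$ is a flat position on $S$, then $\sigma(c)$ is isotopic to a star in $\Delta_D$. Hence the two sides of $\Delta_D$ give flat positions, and all flat positions on $S$ give isotopic stars.*

*Proof.* For (i), use the rigidity of $H$, then (2.1) in the larger graph, and then (2.2) in $H$. The star is straight by (3.5).

For (ii), the circuits formed by two consecutive edges of the star and the path of $D$ between them are pairwise compatible. Disjoint panels for them form a disk containing the star. This disk is a panel for $D$ in $H$, so it is isotopic to $\Delta_D$ by (2.2). ∎

For $S\ne Z$ define a graph $\Gamma_S$. Its vertices are the flat positions on $S$. Its edges are the circuits $D\in\mathcal D$ containing $S$, where $D$ joins the positions given by the two sides of $\Delta_D$. When $S'\subseteq S$, restriction maps $\Gamma_S$ to $\Gamma_{S'}$, injectively on edges. We shall twice use the fact that a map from a connected graph to a tree that is injective on edges is also injective on vertices.

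**(5.3)** *For $S\ne Z$, the graph $\Gamma_S$ is nonnull and connected.*

*Proof.* It is nonnull by (b) and (5.2)(i). Let $c,c'$ be vertices.

Suppose first that no member of $\mathcal D$ contains $S$. Then $S$ is not a pair of adjacent vertices, so by (c) some homeomorphism $h$ fixes $H$ and takes $\sigma(c)$ to $\sigma(c')$. Every member of $\mathcal D$ is still peripheral in $H_S$. So by (2.2), applied in $H\cup\sigma(c')$, we may assume that $h$ preserves every $\Delta_D$.

By (4.1), some edge of $H$ lies in three of these panels. Since $h$ fixes this edge and preserves the three panels, it preserves the orientation of $S^3$. Hence it preserves each side of each panel, and so each corner. Thus $c=c'$.

Now suppose that some member of $\mathcal D$ contains $S$. By (5.2)(ii) there is an isotopy from $\sigma(c)$ to $\sigma(c')$. Lift it to the universal cover of $E$. The lifted panels cut this cover into copies of $U$, arranged as a tree. The center of the star moves from one copy $U'$ to a copy $U''$, while its end at $s$ stays in one component $\tilde F_s$ of the preimage of $F_s$.

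Each $\tilde F_s$ is connected and meets each lifted panel in at most one arc. So it crosses every lifted panel between $U'$ and $U''$, and it meets each copy of $U$ in at most one corner. These corners, taken along the path from $U'$ to $U''$, give a walk from $c$ to $c'$ in $\Gamma_S$. ∎

We need a little linear algebra over $\mathbb Z_2$. For a vertex $v$, let $\Gamma_v$ be the graph on all corners at $v$ in which each $D\in\mathcal D$ through $v$ joins the corners on the two sides of $\Delta_D$. Let $\delta(v)$ be the set of edges of $H$ at $v$. For $a\subseteq E(H)$, put
$$\langle a\rangle=\{D\in\mathcal D:\ |E(D)\cap a|\text{ is odd}\}.$$
This is linear in $a$. Since $\mathcal D$ is a basis, $\langle a\rangle$ is empty exactly when $a$ is an edge cut.

The meridians generate the homology of $F_v$, and the meridian of an edge $g$ crosses just the panels of $\langle\{g\}\rangle$. Hence the cycle space of $\Gamma_v$ consists of the sets $\langle a\rangle$ with $a\subseteq\delta(v)$.

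**(5.4)** *Let $Y\subseteq V(H)$ with $H-Y$ connected. For $v\in Y$ let $z_v$ belong to the cycle space of $\Gamma_v$, and suppose $\sum_v z_v=\emptyset$. Then each $z_v$ equals $\langle a_v\rangle$ for a set $a_v$ of edges from $v$ to $Y$.*

*Proof.* Write $z_v=\langle a_v\rangle$ with $a_v\subseteq\delta(v)$. Then $\sum a_v$ is an edge cut containing no edge of $H-Y$, so it equals $\sum_{v\in Y'}\delta(v)$ for some $Y'\subseteq Y$. Add $\delta(v)$ to $a_v$ for $v\in Y'$; this does not change $\langle a_v\rangle$. Now $\sum a_v=\emptyset$, so no $a_v$ contains an edge with just one end in $Y$. ∎

**(5.5)** *The graph $\Gamma_{12}$ is a tree. If $\{1,2\}\subseteq S\ne Z$, restriction identifies $\Gamma_S$ with a subtree of it.*

*Proof.* The edge set of a circuit of $\Gamma_{12}$ lies in the cycle spaces of both $\Gamma_1$ and $\Gamma_2$. Since $1,2$ are nonadjacent, (5.4) with $Y=\{1,2\}$ shows that this set is empty. Both statements now follow from (5.3). ∎

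*Proof of rigidity in (5.1).* By (5.2)(i) it suffices to compare two flat positions $c,c'$ on $Z$. By (5.2)(ii) we may assume that no member of $\mathcal D$ contains $Z$.

The path of $\Gamma_{12}$ between the restrictions of $c$ and $c'$ lies in the subtree $\Gamma_{12j}$ for every $j\geq3$. Any edge of it would contain all of $Z$, so it has no edges. By (5.5), $c$ and $c'$ agree on every set $\{1,2,j\}$. Thus $c=c'$. ∎

For existence we shall delete and contract the edge $wd$. Let $j\in Z-d$. Two corners at $j$ are *similar* if they are joined by a path in $\Gamma_j$ all of whose edges are circuits through $d$. Since $\Gamma_{jd}$ is connected, the flat positions on $\{j,d\}$ use corners from a single similarity class at $j$. We call the corners in this class *correct*.

**(5.6)** *There is a flat position on $Z-d$ all of whose corners are correct.*

*Proof.* We claim that for $2<j<d$, the subtrees $\Gamma_{12j}$ and $\Gamma_{12d}$ have a common vertex whose corner at $j$ is correct.

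If $d\ge5$, restrict any flat position on $\{1,2,j,d\}$.

Let $d=4$, so $j=3$. For each $k\in Z$ choose a flat position $c^k$ on $Z-k$, with $c^3$ and $c^4$ as close as possible in $\Gamma_{12}$. Whenever $\{i,k,l,m\}=Z$, let $\varepsilon_{ik}=\varepsilon_{ki}$ be the edge set of a path in $\Gamma_{ik}$ between the restrictions of $c^l$ and $c^m$.

The three paths involving $i$ give a closed walk in $\Gamma_i$, so $z_i=\sum_{k\ne i}\varepsilon_{ik}$ is in its cycle space. Also $\sum z_i=\emptyset$, since each term occurs twice. As $1,2$ are nonadjacent, (5.4) with $Y=Z$ gives
$$\varepsilon_{12}=\bigl(\varepsilon_{13}+\langle b_3\rangle\bigr)+\bigl(\varepsilon_{14}+\langle b_4\rangle\bigr),$$
where $b_k$ is empty or consists of the edge joining $1$ and $k$.

Every circuit in the first bracket contains $3$, and every circuit in the second contains $4$. So each edge of $\varepsilon_{12}$ belongs to $\Gamma_{123}$ or $\Gamma_{124}$. A shortest path between two subtrees has no edge in either, and hence $\varepsilon_{12}=\emptyset$. Thus $c^4$ gives a common vertex.

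The two brackets are now equal, so $\varepsilon_{13}+\langle b_3\rangle$ consists of circuits through $4$. In $\Gamma_3$ this set differs from a walk between $c^4(3)$ and $c^2(3)$ by a member of the cycle space. It therefore contains a path between those corners. Since $c^2$ is flat on $\{1,3,4\}$, the corner $c^2(3)$ is correct, and hence so is $c^4(3)$. This proves the claim.

All edges of the subtree $\Gamma_{12j}\cap\Gamma_{12d}$ contain $d$, so the corner at $j$ is correct at each of its vertices. The corners at $1$ and $2$ are correct throughout $\Gamma_{12d}$. It remains to show that $\Gamma_{Z-d}$ meets $\Gamma_{12d}$.

If not, some edge $D$ of $\Gamma_{12}$ lies in neither subtree and separates them. Then $D$ misses some $j$ with $2<j<d$. So it is not an edge of $\Gamma_{12j}$, which contains $\Gamma_{Z-d}$. Thus $D$ separates $\Gamma_{12j}$ from $\Gamma_{12d}$, contrary to the claim. ∎

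*Proof of existence in (5.1).* Extend the position of (5.6) to a position $c$ on $Z$. Let $\phi$ be the embedding $H\cup\sigma(c)$ of $G$, and put $e=wd$. Then $\phi\backslash e$ is flat. By (3.4) it suffices to show that $\phi/e$ is flat.

The graph $G/e$ consists of $H$ and a new edge from $d$ to each $j\in Z-d$. Take a flat embedding $\psi$ of it, normalized as in (5.2)(i). Let $X_0$ be the union of $H-d$ and the panels of the members of $\mathcal D$ that avoid $d$. By (4.2), $X_0$ collapses to a spanning tree of $H-d$, so its exterior $U_0$ is a ball. Each of $\psi$ and $\phi/e$ meets $U_0$ in a single star. We show that these stars are isotopic.

Corresponding edges of the two stars arrive in the same corners of $X_0$. This is clear for edges of $H$. The new edge $dj$ of $\psi$ gives a flat position on $\{j,d\}$, by (3.5), so its corner at $j$ is correct. The corner $c(j)$ is also correct, and similar corners of $X$ lie in the same corner of $X_0$.

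It remains to see that both stars are straight. For $\psi$ this is (3.5). For $\phi/e$, note that $|\delta(d)|-1$ members of $\mathcal D$ pass through $d$. Their arcs in $F_d$ connect all the edges at $d$, because $\mathcal D$ is a basis and $H-d$ is connected. Hence $X\cap U_0$ is a cone from $d$ over a tree in $\partial U_0$.

A regular neighborhood of this cone in $U_0$ is a ball in which the edges of $\phi$ at $d$ form a straight star. The rest of $U_0$ is the ball $U$, in which the edges at $w$ form a straight star. The two balls meet in a disk, which is crossed once by $e$ and by no other edge. Contracting $e$ therefore gives a straight star in $U_0$.

So $\phi/e$ is equivalent to $\psi$, and is flat. ∎

## 6. Separations

Graphs in this section are simple. A *separation* of $G$ is a partition $(A_1,S,A_2)$ of $V(G)$, with $A_1,A_2$ nonempty and no edge between them. Its *order* is $|S|$, and its *sides* are the graphs $G_i=G[A_i\cup S]$. Let $K$ be the complete graph on $S$, and put $G^+=G\cup K$ and $G_i^+=G_i\cup K$.

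A side is *reducible* if it can be turned into $K$ by deletions, contractions and $Y\Delta$-exchanges that leave $G[S]$ intact. If $S$ is a minimal cutset with $|S|\le3$, both sides are reducible. Indeed, contract a component of $G[A_i]$ to a vertex, and remove that vertex by a deletion, a contraction or an exchange.

**(6.1)** *If $G$ has no minor in the Petersen family and $G_2$ is reducible, then $G_1^+$ has no such minor.*

*Proof.* We need only check that a $Y\Delta$-exchange creates no such minor. Suppose the new graph has a minor $M$ in the family. If the three new edges form a triangle of $M$, the old graph has a minor obtained from $M$ by a $\Delta Y$-exchange. Otherwise one new edge is dispensable, and the other two can be obtained by contracting an edge of the $Y$. ∎

A *tripod* in a side consists of five disjoint connected vertex sets $L_1,L_2,L_3,P,Q$ of that side, such that each $L_i$ meets $S$ and is adjacent to both $P$ and $Q$. The following is the tripod theorem of Robertson and Seymour [6]; see also [8].

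**(6.2)** *A side of a separation of order three in a 3-connected graph has no tripod if and only if it can be drawn in a disk with $S$ on the boundary.*

A separation is *essential* if both sides have tripods.

**(6.3)** *Let $G$ be 4-connected with no $K_{3,3,1}$ minor. In an essential separation of order four, both sides are reducible and both $A_1$ and $A_2$ are connected.*

*Proof.* Choose a tripod in $G_1$ with $L_1\cup L_2\cup L_3$ smallest, and then with $P\cup Q$ largest.

Suppose $|L_i|>1$, and let $m$ be a leaf of a spanning tree of $L_i$ such that $L_i-m$ still meets $S$. Since $m$ cannot be discarded, it is adjacent to $P$, say. Since it cannot be moved into $P$, it is the only neighbor of $Q$ in $L_i$. By symmetry it is then the only neighbor of $P$ in $L_i$. In particular there is just one such leaf, so $L_i$ contains just one vertex of $S$.

Thus $P\cup Q$ has one neighbor in each $L_i$, and by maximality it has no other neighbor in $G_1$. By 4-connectivity it contains the fourth vertex $s$ of $S$, say $s\in P$. Then $Q\subseteq A_1$, so $Q$ has a fourth neighbor, which must lie in $P$.

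Contracting the five sets gives adjacent vertices $s$ and $q$, each adjacent to all of $S-s$. Deleting $sq$ and exchanging at $q$ reduces $G_1$. If $G[A_2]$ had two components, then these and $q$ would form a $K_{3,3}$ minor with $S-s$, all six of whose vertices are adjacent to $s$. So $A_2$ is connected. The rest follows by symmetry. ∎

**(6.4)** *Suppose $|S|\in\{3,4\}$, both sides are reducible, and $A_1$ is connected with neighbor set $S$. Then every flat embedding of $G$ extends to a flat embedding of $G^+$ in which some sphere meets $G^+$ in $K$ and separates $A_1$ from $A_2$.*

*Proof.* Call the edges of $K$ outside $G$ *new*. Choose disjoint panels in $G$ for the fundamental circuits of $(A_1,K)$ that use no new edge. Reduce $G_2$, working so close to its edges that these panels are undisturbed. By (2.4) we obtain a flat embedding of $G_1^+$. By (2.1) we can add disjoint panels for the remaining fundamental circuits.

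Slide each new edge along its panel towards the tree, until the edge and what is left of the panel miss the original $G_2$ except in $S$. Now restore $G_2$. We have an embedding of $G^+$ in which $G_1^+$ is flat, and (2.3) gives a ball $B\supseteq G_1^+$ whose boundary is the required sphere. By (2.5) it remains to show that $G_2^+$ is flat.

Reduce $G_1$ inside $B$. This creates an edge $g'$ parallel to each new edge $g$. Applied to $G$, the reduction shows that $G_2$ together with the edges $g'$ is flat. Applied to $G_1^+$, it shows that $K$ together with the edges $g'$ is flat.

In the latter graph $\partial B$ is a union of panels. So by (2.1) the circuits $g\cup g'$ have disjoint panels with interiors missing $\partial B$, and these lie in $B$. Sliding each $g'$ across its panel to $g$ shows that $G_2^+$ is flat. ∎

The last lemma supplies the vertex for (5.1).

**(6.5)** *Let $G\ne K_5$ be 4-connected and nonplanar, with no $K_6$ or $K_{3,3,1}$ minor. Then some vertex $w$ has two nonadjacent neighbors, and either $w$ has degree at least five or $G-w-N(w)$ is connected.*

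*Proof.* A vertex of degree at least five will do, since $G$ has no $K_6$. So assume that $G$ is 4-regular. As $G\ne K_5$, no neighborhood is complete. Suppose that $G-w-N(w)$ is disconnected for every $w$. Call vertices *twins* if they have the same neighbors.

Choose $w$ and a component $C$ of $G-w-N(w)$ with $C$ largest, and let $w'$ lie in another component. If $w'$ missed some $s\in N(w)$, then $C\cup\{s\}$ would be a larger connected set in $G-w'-N(w')$. So $w$ has a twin.

Now let $w,w'$ be any twins, and let $s\in N(w)$, with $N(s)=\{w,w',a,b\}$. Each component of $G-s-N(s)$ contains one of the other three neighbors of $w$. So some component contains exactly one of them, say $s'$. It has no other vertex, since $\{s',a,b\}$ is not a cutset. Thus $s'$ is a twin of $s$.

It follows that every vertex has a twin. Each neighborhood is a union of twin classes. So either $G=K_{4,4}$, or the classes are pairs arranged in a ring, with consecutive pairs completely joined. A ring of three pairs is planar, and a longer ring has a $K_{4,4}$ minor. But contracting an edge of $K_{4,4}$ gives $K_{3,3,1}$. ∎

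## 7. Main theorem

Call a simple graph *tight* if it is 3-connected and has no essential separation of order three. This is a version of the Kuratowski connectivity of [7, 9]. By (1.1) and the remark after (2.5), the following implies both (1.2) and (1.3).

**(7.1)** *A simple graph $G$ with no minor in the Petersen family has a flat embedding. If it is tight, it is also rigid.*

*Proof.* We use induction on the number of vertices and then on the number of edges.

**Case 1: $G$ is planar, or $G$ is 4-connected and $G-w$ is planar for some $w$.**

Draw $G-w$ on the boundary of a convex ball, where $w$ is arbitrary if $G$ is planar. Put $w$ inside and draw its edges straight. Circuits avoiding $w$ have panels outside the ball, and a chordless circuit through $w$ bounds a cone from $w$. So the embedding is flat by (2.4)(i).

For rigidity, let $J=G$ if $G$ is planar, and $J=G-w$ otherwise. Then $J$ is 3-connected, so its face boundaries are pairwise compatible. In any flat embedding of $G$, disjoint panels for them form a sphere. If $J\ne G$, the star at $w$ lies in one of the two balls, and it is straight by (3.5) applied to the other ball. Given two flat embeddings, match their spheres face by face and extend over both balls by coning.

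**Case 2: $G$ is nonplanar and not 4-connected.**

Take a separation of least order. By (6.1) and induction, both graphs $G_i^+$ have flat embeddings. Each meets some ball exactly in $K$, with $K$ on its boundary; if $|S|=3$, thicken a panel for $K$. Glue the two complementary balls so that the copies of $K$ match. By (2.5) this embeds $G^+$ flatly.

Now let $G$ be tight, so that $|S|=3$. A side containing two components of $G-S$ has a tripod. So there are two or three components. We may take $A_1$ to be a component whose side has no tripod, and if there are three then each of them has this property.

By (6.2), $G_1^+$ is planar. It is also 3-connected, and $K$ bounds a face. By (6.4), any flat embedding of $G$ extends to one of $G^+$. There, disjoint panels for the other faces of $G_1^+$ form a disk that contains $G_1^+$ and is a panel for $K$ in $G_2^+$.

If there are three components, do this for all three at once, by (2.1). Then $G^+$ lies in three disks with common boundary, which divide $S^3$ into three balls. Any two such embeddings are equivalent.

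If there are two components, we claim that $G_2^+$ is tight. Any separation of $G_2^+$ has $K$ in one side, and adding $A_1$ to that side gives a separation of $G$ of the same order. So $G_2^+$ is 3-connected. If the order is three, one side in $G$ has a disk drawing by (6.2). Reducing $G_1$ preserves the existence of such a drawing, which proves the claim.

So $G_2^+$ is rigid by induction. The triangle $K$ is peripheral in it, so its panel is unique by (2.2). The drawing of $G_1^+$ in that panel is determined by its faces. Hence $G$ is rigid.

**Case 3: $G$ is 4-connected and has an essential separation of order four.**

Both graphs $G_i^+$ are 4-connected. By (6.3), (6.1) and induction, they have flat embeddings and are rigid. In each, disjoint panels for the four triangles of $K$ form a sphere, and the connected set $A_i$ lies in one of the balls it bounds. Glue these two balls and apply (2.5).

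For rigidity, take two flat embeddings of $G$ and extend them as in (6.4). For each $i$, some homeomorphism $h_i$ matches the two copies of $G_i^+$. The four triangles are peripheral in $G_i^+$. So by (2.2) we may assume that $h_i$ matches the two spheres, and hence the balls containing $A_i$. The maps $h_1,h_2$ agree on $K$, so by the Alexander trick we can make them agree on each of the four faces. Together they give the required homeomorphism.

**Case 4: none of the above.**

Choose $w$ by (6.5). Then (5.1)(a) holds, and (5.1)(b) holds by induction. For (5.1)(c), it suffices by induction to show that the following graphs are tight:

- $H$;
- $H_S$, for $3\le|S|<d$;
- $H$ with an added edge $ij$, for nonadjacent $i,j\in Z$. The graph $H_{\{i,j\}}$ is a subdivision of this one.

They are all 3-connected. Suppose one has an essential separation $(A_1,R,A_2)$ of order three. Then $w\notin R$, since $H$ is 3-connected. Each of $A_1,A_2$ has at least two vertices, since it contains the sets $P,Q$ of a tripod. So
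$$(A_1-w,\ R\cup\{w\},\ A_2-w)$$
is a separation of $G$ of order four. Both tripods survive in it; if one uses the added edge $ij$, put $w$ into the set containing $i$. This would place us in Case 3.

So (5.1) applies, and the proof is complete. ∎

We close by noting where the seven graphs were used. We excluded $K_6$ in (6.5), and $K_{3,3,1}$ in (6.3) and (6.5). The other five entered only through the closure of the family under $\Delta Y$-exchanges, in (6.1).
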